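\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title[Affine strata and equisingular families]
{Affine strata for the top Betti number and equisingular families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth family of affine varieties over a smooth affine base, we show that the loci on which the top Betti number is constant are affine. We use this to decide which equisingular families of complex plane curves are affine, in every degree and for arbitrary singularities. The only exceptions are unions of concurrent lines, and reducible curves made of conics from a hyperosculating pencil with or without their common tangent. We also show that every equisingular family of irreducible curves in an ample linear system on a smooth projective surface is affine, apart from the family of lines in the plane. The case of nodal plane curves is a theorem of Diaz and Harris. Consequences for complete families of hypersurfaces are included.
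\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{DH} Diaz and Harris proved that the Severi variety of nodal plane curves of given degree and genus is affine. In particular a non-constant family of nodal curves over a complete base must degenerate somewhere. For smooth curves this says only that the discriminant is a hypersurface. For singular curves it is less evident, because the closure of the Severi variety is singular and its boundary need not be cut out by one equation. Their proof computes the classes of the boundary divisors, which parametrise curves with a cusp, a tacnode, a triple point or an extra node.

The same question arises for every \emph{equisingular family}, that is, for the variety of curves whose singular points have prescribed topological types. Is it affine, and if it is not, can it contain a complete curve? These families behave much worse than Severi varieties. Zariski's sextics \cite{Zar} show that the singularities do not determine the topology of the complement. Wahl \cite{Wah} found obstructed families of curves with nodes and cusps, and Vakil \cite{Vak} showed that such families exhibit every singularity type defined over $\ZZ$. The general theorems on smoothness and irreducibility, for which we refer to Greuel, Lossen and Shustin \cite{GLS}, require the degree to be large compared with the singularities. There is no list of boundary divisors on which to base a computation like that of \cite{DH}.

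We answer the question for plane curves, with no restriction on the degree or on the singularities. The boundary is never described. Instead we study the top homology of the complement of the curve, with finite coefficients, and show that these groups fit together into an affine variety. The main results are the following (Theorems \ref{thm:strata}, \ref{thm:surface} and \ref{thm:plane}).

\begin{enumerate}
\item {\sl Let $X\to B$ be a smooth affine morphism of relative dimension $n$, with $B$ smooth and affine. Then each locus in $B$ on which the $n$-th Betti number of the fibre takes a given value is affine.}
\item {\sl Let $L$ be an ample line bundle on a smooth projective surface, other than $\cO(1)$ on $\PP^2$. Then every equisingular family of irreducible curves in $|L|$ is affine.}
\item {\sl A connected component of an equisingular family of reduced plane curves is affine if and only if its members are not of one of the following kinds: a union of concurrent lines, or a reducible curve made of conics from a hyperosculating pencil, with or without their common tangent. It contains a complete curve if and only if its members are unions of concurrent lines, or unions of one conic and a tangent line.}
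\end{enumerate}

We prove (2) and (3) for the larger varieties obtained by fixing only the sum of the Milnor numbers.

Statement (1) is proved in Section \ref{sec:top}. It rests on Artin's vanishing theorem and on a strong form of purity of the branch locus, which was suggested in \cite[21.12]{EGA} and is proved in \cite{Stacks}. The geometry behind it goes back to work on branched coverings of projective space by Fulton and Hansen \cite{FH}, Gaffney and Lazarsfeld \cite{GL} and Ein \cite{Ein}. In characteristic $p$ there are analogous theorems for the Newton stratification, due to de Jong and Oort \cite{dJO} and to Vasiu \cite{Vas}.

Section \ref{sec:linear} passes to linear systems and proves (2). Finite coefficients matter here, since they detect both irreducibility and the rational cuspidal curves, whose complements in $\PP^2$ are rationally acyclic. Section \ref{sec:plane} treats reducible plane curves, where the new difficulty is that two components may collide. In the final section we show that projective hypersurfaces with arbitrary singularities are stratified by the top Betti number of the Milnor fibre, and that all strata but the lowest are affine. For hypersurfaces of degree $d$ in $\PP^n$ with isolated singularities and total Milnor number $\mu$, this excludes complete families whenever $d\mu<(d-1)^{n+1}$. We do not obtain a classification like (3) when $n\geq 3$.

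All varieties are complex, and locally closed subsets carry their reduced structure. Sheaves and cohomology are taken in the classical topology. The Betti numbers of a divisor are those of its support. We often use Chevalley's theorem: if $Y\to Y'$ is finite and surjective, then $Y$ is affine if and only if $Y'$ is.

\section{The top homology of a family of affine varieties}\label{sec:top}

In this section $B$ is a smooth irreducible affine variety and $f\colon X\to B$ is a smooth affine morphism. Its fibres $X_b$ have pure dimension $n$ and are allowed to be empty. Fix $m\geq 2$ and put $\Lambda=\ZZ/m$. The sheaf
\[
\cH=R^nf_!\Lambda
\]
is constructible, with stalks $H^n_c(X_b,\Lambda)\cong H_n(X_b,\Lambda)$. We write $h(b)$ for the order of this finite group.

We recall the two results on which the argument depends. The first is Artin's theorem in the form of \cite[Corollaire 4.1.2]{BBD}: for an affine morphism $f$ and coefficients in a field, $Rf_!$ is left exact for the perverse $t$-structure. The second is the following special case of \cite[Tag 0ECD]{Stacks}.

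\begin{theorem}\label{thm:purity}
Let $Z\to B$ be a finite morphism from a normal variety to a smooth variety, and let $Z^\circ\subset Z$ be the open set on which it is \'etale. Then the inclusion $Z^\circ\to Z$ is an affine morphism.
\end{theorem}

Artin's theorem shows that sections of $\cH$ behave like holomorphic functions.

\begin{lemma}\label{lem:hartogs}
Let $T\subset B$ be a closed subvariety of codimension at least $c$, and let $N\subset B$ be open in the classical topology. The restriction map $\cH(N)\to\cH(N\setminus T)$ is injective if $c\geq 1$ and bijective if $c\geq 2$.
\end{lemma}

\begin{proof}
Let $i\colon T\to B$ be the inclusion. We claim that
\begin{equation}\label{eq:depth}
i^!Rf_!\Lambda\ \text{ has no cohomology sheaves in degrees less than }n+c.
\end{equation}
By d\'evissage we may take $m$ to be prime. Since $X$ is smooth, $\Lambda[n+\dim B]$ is perverse. Both $Rf_!$ and $i^!$ are left exact for the perverse $t$-structure, and an object of ${}^pD^{\geq 0}(T)$ has no cohomology sheaves in degrees less than $-\dim T$. This gives (\ref{eq:depth}).

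Taking $T=B$ and $c=0$, we see that $\cH$ is the lowest possible non-zero cohomology sheaf of $Rf_!\Lambda$. In the spectral sequence for local cohomology, the sheaves $R^0i^!\cH$ and $R^1i^!\cH$ therefore embed in the cohomology sheaves of $i^!Rf_!\Lambda$ of degrees $n$ and $n+1$. By (\ref{eq:depth}) the first vanishes if $c\geq 1$, and both vanish if $c\geq 2$.
\end{proof}

\begin{proposition}\label{prop:etale}
The \'etal\'e space $E$ of $\cH$ is an affine variety, and $E\to B$ is an \'etale morphism.
\end{proposition}

\begin{proof}
Choose a dense Zariski open set $B_0\subset B$ on which $\cH$ is locally constant. By the Riemann existence theorem, the \'etal\'e space $E_0$ of $\cH|_{B_0}$ is a finite \'etale cover of $B_0$. Let $Z$ be the normalisation of $B$ in $E_0$. It is finite over $B$, hence affine. By Theorem \ref{thm:purity} its \'etale locus $Z^\circ$ is a smooth affine variety.

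Let $s$ be a section of $\cH$ over a ball $N$. It defines a holomorphic section $N\cap B_0\to Z$. This extends over $N$ by the Riemann extension theorem, because $Z\to B$ is finite. A normal analytic germ is irreducible, so the extended section is a local isomorphism and takes values in $Z^\circ$. Thus we have a map from $\cH$ to the sheaf of sections of $Z^\circ\to B$. It is injective by Lemma \ref{lem:hartogs}, and so identifies $E$ with a subset of $Z^\circ$ which is open in the classical topology.

Stratify $B$ so that over each stratum $\cH$ is locally constant and $Z^\circ\to B$ is a finite covering. Over a stratum, $E$ is a union of connected components of this covering. Hence $E$ is constructible, and therefore Zariski open in $Z^\circ$.

We show that $R=Z^\circ\setminus E$ has pure codimension one. Let $T\subset B$ be the closure of the image of the components of $R$ of codimension at least two. Suppose that $z\in R$ lies on no component of codimension one. A small neighbourhood of $z$ maps isomorphically onto a ball $N\subset B$, and the inverse map $\sigma$ sends $N\setminus T$ into $E$. So $\sigma|_{N\setminus T}$ is a section of $\cH$. By Lemma \ref{lem:hartogs} it extends to a section $N\to E$, which equals $\sigma$ by continuity. Then $z\in E$, a contradiction.

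Thus $E$ is the complement of a divisor in a smooth affine variety, and so it is affine.
\end{proof}

\begin{theorem}\label{thm:strata}
The function $h$ is lower semicontinuous in the Zariski topology, and for every $k$ the locally closed subvariety
\[
B_k=\{b\in B\mid h(b)=k\}
\]
is affine. The same holds with the Betti number $b_n(X_b)$ in place of $h(b)$.
\end{theorem}

\begin{proof}
Let $E^{(k)}$ be the set of $k$-tuples of distinct points in the $k$-fold fibre product of $E$ over $B$. As $E\to B$ is \'etale and separated, $E^{(k)}$ is open and closed in the fibre product. It is therefore affine and \'etale over $B$. Its image is $\{h\geq k\}$, which is consequently open.

Let $Y$ be the restriction of $E^{(k)}$ to the closed subvariety $\{h\leq k\}$. Then $Y$ is affine, the map $Y\to B_k$ is \'etale and surjective, and the symmetric group $S_k$ acts simply transitively on its fibres. Hence $B_k=Y/S_k$ is affine.

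By constructibility, only finitely many groups occur as integral homology groups of the fibres. If $m$ is a large prime we thus have $h(b)=m^{b_n(X_b)}$ for all $b$, which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:subsheaf}
Since $E$ is Hausdorff, distinct germs of $\cH$ at a point remain distinct at all nearby points. So the order of the stalks of any constructible subsheaf of $\cH$ is also lower semicontinuous.
\end{remark}

We apply the theorem to projective spaces through their affine cones.

\begin{corollary}\label{cor:cone}
Suppose that $B$ is a vector space, that $X_0$ is empty, and that $X_{tb}\cong X_b$ for all $b\in B$ and $t\in\CC^*$. Then the locus $\{h=k\}$ in $\PP(B)$ is affine for every $k>1$, and the locus $\{b_n=k\}$ is affine for every $k>0$.
\end{corollary}

\begin{proof}
The corresponding locus in $B$ is affine, is stable under $\CC^*$, and does not contain the origin. It is a principal $\CC^*$-bundle over its image in $\PP(B)$. The image is therefore the spectrum of its ring of invariants.
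\end{proof}

\section{From affine families to linear systems}\label{sec:linear}

Let $S$ be a smooth connected projective surface and $L$ an ample line bundle on $S$. We take
\[
B=H^0(S,L),\qquad X=\{(s,x)\in B\times S\mid s(x)\neq 0\}.
\]
The projection $X\to B$ is smooth, and it is affine because $L$ is ample. Corollary \ref{cor:cone} applies with $n=2$, and for $C\in|L|$ the number $h(C)$ is the order of $H^2_c(S\setminus C,\Lambda)$. We begin by computing it. Let $N_C\subset H^2(S,\Lambda)$ be the subgroup generated by the classes of the reduced irreducible components $C_i$ of $C$.

\begin{lemma}\label{lem:formula}
There is a constant $c>0$, depending only on $S$ and $m$, such that
\begin{equation}\label{eq:h}
h(C)=c\,\frac{m^{b_1(C)}}{|N_C|}
\end{equation}
for every $C\in|L|$, reduced or not. The function $b_1$ is lower semicontinuous on $|L|$.
\end{lemma}

\begin{proof}
As $S\setminus C$ is a smooth affine surface, $H^1_c(S\setminus C,\Lambda)=0$. With coefficients in $\Lambda$ we obtain the exact sequence
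\begin{equation}\label{eq:sequence}
0\to H^1(S)\to H^1(C)\to H^2_c(S\setminus C)\to H^2(S)\to\bigoplus_iH^2(C_i).
\end{equation}
The group $H_1(C,\ZZ)$ is free, so $H^1(C,\Lambda)$ has order $m^{b_1(C)}$. The kernel of the last map is the annihilator of $N_C$ under the perfect intersection pairing on $H^2(S,\Lambda)$. This gives (\ref{eq:h}) with $c=|H^2(S,\Lambda)|/|H^1(S,\Lambda)|$.

The sequence (\ref{eq:sequence}) is the stalk of an exact sequence of constructible sheaves on $B\setminus\{0\}$. The groups $H^1(C)/H^1(S)$ are therefore the stalks of a subsheaf of $\cH$, and Remark \ref{rem:subsheaf} gives the semicontinuity.
\end{proof}

For $S=\PP^2$, $L=\cO(d)$ and $m$ a prime larger than $d$, formula (\ref{eq:h}) reads $h(C)=m^{b_1(C)}$. From Corollary \ref{cor:cone} we obtain the following.

\begin{proposition}\label{prop:betti}
For every $b\geq 1$, the locus of all plane curves of degree $d$, reduced or not, with first Betti number $b$ is affine.
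\end{proposition}

For example, when $d=3$ and $b=1$ this is the locus of singular semistable cubics. We now introduce the families that we want to study.

\begin{definition}
The \emph{total Milnor number} $\mu(C)$ of a reduced curve $C\subset S$ is the sum of the Milnor numbers of its singular points. We denote by $V(L,\mu)\subset|L|$ the locus of reduced curves with $\mu(C)=\mu$, and by $V^{\rm irr}(L,\mu)$ the open subset of irreducible ones. An \emph{equisingular family} is the locus of reduced curves, or of reduced irreducible curves, whose singular points have a prescribed list of topological types.
\end{definition}

The total Milnor number is upper semicontinuous, so $V(L,\mu)$ is locally closed. Along $V(L,\mu)$ a singular point cannot split into several \cite{Le}, and so it keeps its topological type \cite{LR}. Hence an equisingular family is a union of connected components of $V(L,\mu)$ or of $V^{\rm irr}(L,\mu)$, and it suffices to treat these varieties. We shall use the standard formula
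\begin{equation}\label{eq:euler}
1-b_1(C)+r=\chi(C)=\mu(C)-L\cdot(L+K_S)
\end{equation}
for a reduced curve $C\in|L|$ with $r$ irreducible components.

\begin{theorem}\label{thm:surface}
Suppose that $(S,L)$ is not $(\PP^2,\cO(1))$. Then $V^{\rm irr}(L,\mu)$ is affine for every $\mu$. In particular every equisingular family of irreducible curves in $|L|$ is affine.
\end{theorem}

\begin{proof}
Put $V=V^{\rm irr}(L,\mu)$, which we may assume to be non-empty. By (\ref{eq:euler}) it consists of the reduced irreducible curves with a certain first Betti number $b$. Let $\lambda\in H^2(S,\Lambda)$ be the reduction of $c_1(L)$. For $C\in V$ we have $N_C=\langle\lambda\rangle$, so by (\ref{eq:h}) the function $h$ has a constant value $k$ on $V$. The same formula shows that $V$ is the set of reduced irreducible curves in the locus $A=\{h=k\}$.

Suppose first that $L^2\geq 2$, and take $m=L^2$. The class $\lambda$ is not zero, since otherwise $m^2$ would divide $L^2=m$. It annihilates itself, so (\ref{eq:sequence}) gives $k>1$. Thus $A$ is affine by Corollary \ref{cor:cone}, and it remains to show that $V$ is closed in $A$.

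Let $C\in A$ lie in the closure of $V$. Then $b_1(C)\leq b$ by Lemma \ref{lem:formula}, and $N_C$ contains $\lambda$. Since $h(C)=k$, formula (\ref{eq:h}) forces $N_C=\langle\lambda\rangle$. Each component $C_i$ therefore satisfies $C_i\cdot L\equiv 0 \pmod m$. But $0<C_i\cdot L\leq m$, with equality only if $C=C_i$. So $C$ is reduced and irreducible, and $C\in V$.

Now suppose that $L^2=1$, and take $m=2$. Every member of $|L|$ is reduced and irreducible, so $V=A$, and this is affine if $k>1$. If $k=1$, then (\ref{eq:sequence}) shows that $H^2(S,\ZZ/2)$ has order at most two and that $H^1(S,\ZZ/2)\cong H^1(C,\ZZ/2)$. It follows that $b_2(S)=1$, that $H_1(S,\ZZ)$ has no $2$-torsion, and that $b=b_1(S)$. A non-zero holomorphic $1$-form $\eta$ would give a non-zero class $\eta\wedge\bar\eta$ of square zero, which is impossible when $b_2(S)=1$. Hence $b=0$ and the members of $V$ are rational curves. If $V$ is finite it is affine. Otherwise $S$ is uniruled with $b_2(S)=1$, so $(S,L)=(\PP^2,\cO(1))$.
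\end{proof}

\begin{remark}
The complement of a dense affine open set has pure codimension one. So Proposition \ref{prop:betti} gives, by induction, a counterpart of the theorem of Gaffney and Lazarsfeld \cite{GL}. An irreducible closed subvariety of $|\cO(d)|$ of dimension $e$, whose general member has first Betti number $b$, contains a curve with first Betti number at most $\max(b-e,0)$.
\end{remark}

\section{Reducible plane curves}\label{sec:plane}

In this section $V$ is a connected component of $V(\cO(d),\mu)$, where $S=\PP^2$.

On the locus of reduced curves the number $r$ of components is upper semicontinuous, and so is $-b_1$. Their sum is constant on $V$ by (\ref{eq:euler}). Hence $r$ and $b=b_1$ are both constant on $V$. The degrees $d_1,\dots,d_r$ of the components are constant too, since the possible partitions of $d$ define disjoint closed subsets of $V$.

\begin{definition}\label{def:exceptional}
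A reduced plane curve is \emph{exceptional} if its first Betti number is zero, all its components have degree at most two, and it is not a smooth conic.
\end{definition}

By the preceding discussion, either all members of $V$ are exceptional or none is. These curves are easy to list. If $b_1=0$, any two components meet in exactly one point, and this point is the same for all pairs. An exceptional curve is therefore one of the following:
\begin{enumerate}
\item[(a)] a union of $d\geq 1$ concurrent lines;
\item[(b)] the union of a smooth conic and a tangent line;
\item[(c)] a union of $s\geq 2$ conics $F+c_i\ell^2=0$, with or without the line $\ell=0$, where $F=0$ is a smooth conic, $\ell=0$ is tangent to it, and the constants $c_1,\dots,c_s$ are distinct.
\end{enumerate}
The curves in (b) and (c) also appear in P\l oski's work \cite{Plo}, as the curves with the largest Milnor number after those in (a).

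\begin{theorem}\label{thm:plane}
The variety $V$ is affine if and only if its members are not exceptional. It contains a complete curve if and only if its members are of type \textup{(a)} or \textup{(b)}.
\end{theorem}

We give the proof after two lemmas. The multiplication map
\[
\pi\colon P=|\cO(d_1)|\times\dots\times|\cO(d_r)|\longrightarrow|\cO(d)|
\]
is finite, and its image contains $V$. By Chevalley's theorem, $V$ is affine if every irreducible component $W$ of $\pi^{-1}(V)$ is affine. Fix such a component. For $y\in P$ we write $C_i(y)$ for the $i$-th curve, and $C(y)$ for the union of the $C_i(y)$.

The numbers $b_1(C_i(y))$ are constant on $W$. To see this, let $n_p$ be the number of components through a point $p\in C(y)$, and put $\nu(y)=\sum_p(n_p-1)$. Comparing Euler characteristics gives
\begin{equation}\label{eq:additive}
b=\sum_ib_1(C_i(y))+\nu(y)-r+1\qquad(y\in W).
\end{equation}
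After a small deformation, the $n_p$ components through $p$ still meet pairwise in a small ball about $p$. The intersection points in this ball connect all of these components, so they contribute at least $n_p-1$ to $\nu$. Thus $\nu$ is lower semicontinuous. All the terms on the right of (\ref{eq:additive}) are lower semicontinuous and their sum is constant, so each is constant.

Let $\beta_i$ be the value of $b_1(C_i(y))$ on $W$. Let $A_i\subset|\cO(d_i)|$ be the locus of reduced irreducible curves with first Betti number $\beta_i$. By Theorem \ref{thm:surface} it is affine if $d_i\geq 2$, and it is a projective plane if $d_i=1$. With $\overline W$ the closure of $W$ in $P$, put
\[
Y=\{y\in\overline W\cap(A_1\times\dots\times A_r)\mid b_1(C(y))=b\}.
\]
By (\ref{eq:euler}), $W$ is the open subset of $Y$ on which the curves $C_i(y)$ are distinct. In other words, $Y$ is obtained from $W$ by allowing those collisions of components which the first Betti number does not detect.

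\begin{lemma}\label{lem:Y}
If the members of $V$ are not exceptional, then $Y$ is affine.
\end{lemma}

\begin{proof}
Suppose that $b>0$. The locus $A\subset|\cO(d)|$ on which $b_1=b$ is affine by Proposition \ref{prop:betti}, so $\overline W\cap\pi^{-1}(A)$ is affine. Each inclusion $A_i\to|\cO(d_i)|$ is an affine morphism, and hence $Y$ is affine.

Suppose that $b=0$. The condition $b_1=0$ is closed, so $Y$ is closed in $\prod_iA_i$. If the members of $V$ are smooth conics, this finishes the proof. Otherwise we may assume that $d_1\geq 3$. The projection
\[
Y\longrightarrow\prod_{d_i\geq 2}A_i
\]
is proper and its target is affine. Its fibres are finite. Indeed, since $b_1(C(y))=0$, any line among the $C_i(y)$ meets the irreducible curve $C_1(y)$ in a single point. Such a line is a tangent at a singular point or at a flex of $C_1(y)$, and there are finitely many of these. So the projection is finite and $Y$ is affine.
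\end{proof}

\begin{lemma}\label{lem:W}
If the members of $V$ are not exceptional, then $Y\setminus W$ is locally the zero set of one regular function on $Y$.
\end{lemma}

\begin{proof}
Let $y_0\in Y$, and suppose that $C_i(y_0)=C_j(y_0)$ with $i\neq j$. Let $D(y)$ be the union of the curves $C_l(y)$ with $l\neq j$. Then $D(y_0)$ and $C(y_0)$ have the same support. By Lemma \ref{lem:formula} there is a Zariski neighbourhood $N$ of $y_0$ in $Y$ on which $b_1(D(y))\geq b$. For $y\in W\cap N$ the Mayer--Vietoris sequence gives
\[
b=b_1(D(y))+\beta_j+\#\bigl(C_j(y)\cap D(y)\bigr)-1.
\]
Hence $\beta_j=0$, and $C_j(y)$ meets $D(y)$ in a single point $p(y)$. Any two plane curves meet, so $p(y)$ lies on every component of $C(y)$.

Let $G\subset N\times\PP^2$ be the closure of the graph of $p$. We claim that its fibre $G_0$ over $y_0$ is finite. If $C_l(y_0)\neq C_j(y_0)$ for some $l$, then $G_0$ lies in the finite set $C_l(y_0)\cap C_j(y_0)$.

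Otherwise all the $C_l(y_0)$ are equal to one reduced irreducible curve $\Gamma$, of degree $e$ say. Then $b=\beta_j=0$, and $e\geq 3$ because the members of $V$ are not exceptional. Let $q\in G_0$, and choose a sequence $y\to y_0$ in $W\cap N$ with $p(y)\to q$. Passing to a subsequence, the pencils spanned by $C_i(y)$ and $C_j(y)$ converge to a pencil spanned by $\Gamma$ and another curve $\Gamma'$ of degree $e$. As $\Gamma$ is irreducible, $\Gamma\cap\Gamma'$ is finite. Each of its points is a limit of base points of the nearby pencils, so $\Gamma\cap\Gamma'=\{q\}$. If $q$ is a smooth point of $\Gamma$, it follows that
\[
\cO_\Gamma(e^2q)\cong\cO_\Gamma(e).
\]
The Picard group of $\Gamma$ is torsion free, because $H_1(\Gamma,\ZZ)=0$. Two distinct smooth points in $G_0$ would therefore be linearly equivalent. This would give $\Gamma\cong\PP^1$, which is impossible for $e\geq 3$. So $G_0$ contains at most one smooth point of $\Gamma$, and the claim follows.

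Choose a line $\ell=0$ which misses $G_0$. Since $G\to N$ is proper, we may shrink $N$ so that the line misses $p(y)$ for all $y\in W\cap N$. We may also choose equations $F_i$ and $F_j$ for $C_i(y)$ and $C_j(y)$ which depend regularly on $y\in N$. The resultant of the three forms $F_i$, $F_j$ and $\ell$ is then a regular function on $N$. It vanishes wherever $C_i(y)=C_j(y)$, and nowhere on $W\cap N$.

Now take the product of these functions over all pairs with $C_i(y_0)=C_j(y_0)$. On a neighbourhood of $y_0$ where no other pair of components coincides, its zero set is $Y\setminus W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Suppose that the members of $V$ are not exceptional. The inclusion $W\to Y$ is an affine morphism by Lemma \ref{lem:W}, and $Y$ is affine by Lemma \ref{lem:Y}. So every $W$ is affine, and hence so is $V$. In particular $V$ contains no complete curve.

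In type (a), let $\iota\colon\PP^1\to\PP^2$ parametrise a smooth conic through a common point of the lines. We have $\iota^*T_{\PP^2}\cong\cO(3)\oplus\cO(3)$. The $\PP^1$-bundle of lines through the moving point $\iota(t)$ is therefore trivial, and the given lines extend to $d$ disjoint sections of it. This is a non-constant family of $d$ distinct concurrent lines over $\PP^1$, so $V$ contains a complete curve. In type (b) we obtain a complete curve by fixing the conic and moving the tangent line. In neither case is $V$ affine.

Consider type (c). The variety of smooth conics is affine, so the conics are constant along any complete irreducible curve in $\pi^{-1}(V)$. Since there are at least two of them, they determine their common tangent. Hence $V$ contains no complete curve.

To see that $V$ is not affine in type (c), fix a member, and choose $F$ so that $c_1=0$. Let $Q$ be the variety of non-zero quadratic forms $\ell^2$ for which the line $\ell=0$ is tangent to $F=0$. It is the affine cone over a rational normal quartic with the vertex removed, so it is not affine. Map $Q$ to $\pi^{-1}(V)$ by sending $\ell^2$ to the conics $F+c_i\ell^2=0$, together with the line $\ell=0$ if that is present. This map is injective. It is proper, because the conics collide as $\ell^2\to 0$ and the second conic tends to a double line as $\ell^2\to\infty$. It is therefore finite, and $\pi^{-1}(V)$ cannot be affine. Hence $V$ is not affine.
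\end{proof}

\section{Projective hypersurfaces}\label{sec:hyper}

We conclude with hypersurfaces of degree $d\geq 2$ in $\PP^n$, where $n\geq 2$. Let $B$ be the space of forms of degree $d$ on $\CC^{n+1}$. The \emph{Milnor fibre} of a form $F$ is
\[
M_F=\{x\in\CC^{n+1}\mid F(x)=1\}.
\]
By Euler's identity these are the fibres of a smooth affine morphism to $B$ of relative dimension $n$. The fibre over zero is empty and $M_{tF}\cong M_F$. So Corollary \ref{cor:cone} gives the following, with no assumption on the singularities.

\begin{proposition}\label{prop:milnor}
For every $k\geq 1$, the hypersurfaces of degree $d$ in $\PP^n$ with $b_n(M_F)=k$ form an affine variety.
\end{proposition}

For isolated singularities this can be expressed in terms of Milnor numbers. We refer to \cite{Dim} for the standard facts used in the proof.

\begin{theorem}\label{thm:hyper}
Suppose that $d\mu<(d-1)^{n+1}$. Then the variety of hypersurfaces of degree $d$ in $\PP^n$ with isolated singularities and total Milnor number $\mu$ is quasi-affine. In particular it contains no complete curve.
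\end{theorem}

\begin{proof}
By Proposition \ref{prop:milnor} it is enough to show that $b_n(M_F)$ is positive and locally constant on this variety.

Put $H=\{F=0\}\subset\PP^n$. The Milnor fibre is a $d$-fold covering of $\PP^n\setminus H$. It is $(n-2)$-connected by the theorem of Kato and Matsumoto, since the critical locus of $F$ has dimension at most one. When $H$ is smooth it is a bouquet of $(d-1)^{n+1}$ spheres of dimension $n$. In general $\chi(H)$ exceeds its value for a smooth hypersurface by $(-1)^n\mu$. It follows that
\[
b_n(M_F)-b_{n-1}(M_F)=(d-1)^{n+1}-d\mu>0.
\]

Now put $\widetilde H=\{F=w^d\}\subset\PP^{n+1}$, so that $H^*_c(M_F)=H^*(\widetilde H,H)$. The singular points of $\widetilde H$ are those of $H$, with Milnor numbers multiplied by $d-1$. In a Milnor ball about a singular point, a nearby hypersurface has the homotopy type of a bouquet of spheres. The number of spheres is the loss in the sum of the Milnor numbers in that ball. If $F'$ is near $F$ and has the same total Milnor number, there is no loss in any ball, for $H$ or for $\widetilde H$, and these pieces are contractible. Outside the balls both families are topologically trivial. The specialisation maps $H^*(H)\to H^*(H')$ and $H^*(\widetilde H)\to H^*(\widetilde H')$ are therefore isomorphisms. By the five lemma and Poincar\'e duality, $b_n(M_{F'})=b_n(M_F)$.
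\end{proof}

\begin{remark}
The bound in Theorem \ref{thm:hyper} is sharp for plane cubics. It admits $\mu\leq 2$, and a conic with a moving tangent line is a complete family with $\mu=3$.
\end{remark}

\end{document}
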